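# Controlling Fast Chaos with One Kick per Round Trip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that fast chaos in a time-delay loop can be controlled with one sample and one kick per round trip, whatever the latency of the controller. For a first-order loop with a Lipschitz nonlinearity, convergence is global and the target can be any trajectory, periodic or chaotic. We determine the exact gain up to which a given update period succeeds for all such loops. This gain is infinite precisely when the period divides the delay, and the tolerance about that resonance has a closed form. The amplification of noise does not grow with the delay, and we find the optimal exponent for the cost of infrequent kicks. The resonant scheme extends to band-pass loops and pulses of finite width.

---

A nonlinear element, a filter and a delay line are enough to generate broadband chaos whose dimension grows with the delay [1]. Steering such an oscillator onto a chosen trajectory by small perturbations [2,3] can stabilize its output or make it carry information [4]. At nanosecond time scales, two properties of the controller become limiting: how long it takes to respond, and how often it can act.

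Time-delay autosynchronization [3] loses its effectiveness as the response time, or latency $\tau_\ell$, grows [5]. Blakely, Illing and Gauthier [6] eased this limit in loops with delay $T_D$ by separating the sensor from the actuator. If a signal needs a time $\tau_{21}$ to travel from actuator to sensor, their timing rule is

$$\tau_\ell+\tau_{21}=T_D. \tag{1}$$

With it they stabilized a 12 ns orbit of a photonic device despite a latency of 8 ns. The rule caps the latency at one round trip, and their controller has to follow the waveform continuously.

Predictor feedback removes the cap when a model is available [7]. Yu and Lin [8] recently treated globally Lipschitz systems with a state delay, given a continuously acting stabilizer and observer. Infrequent action is harder. The sampled-data designs of Ref. [9] need a sufficiently short sampling period, and general criteria for impulsive stabilization bound the interval between impulses in terms of the gain [10]. Sieber [11] uses one kick per period, but locally, for ordinary differential equations, and without latency. The closest precedent concerns linear delay equations whose state is multiplied by a constant once per delay. A change of variables removes these impulses [12] and shows that strong enough ones are stabilizing. That argument assumes exact commensurability and instantaneous access to the state, and does not tell what other controllers can achieve.

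The purpose of this Letter is to determine exactly when a controller that is both late and infrequent can control a nonlinear delay loop. We replace Eq. (1) by a condition on the update period, prove that it is necessary and sufficient, and work out its timing tolerance and its cost in noise. The results are analytical.

The mechanism is simple when the update period equals $T_D$. If the waveform is pinned at one instant of every round trip, each trip performs one Picard iteration on the preceding one, and Picard iteration converges for any gain. The same fact underlies iterative learning control [13], and it reflects the one-way coupling in the space-time picture of delay systems [14].

Measuring time in units of the filter response time, we consider

$$\dot x(t)=-x(t)+F\big(t,x(t-T_D)\big)+d(t),\qquad x(t_k)=x(t_k^-)+u_k, \tag{2}$$

with kicks $u_k$ at the times $t_k=k\Delta$. The function $F$ is measurable and locally bounded in $t$, which allows for an external drive. It has *gain* $\beta$, meaning that $|F(t,x)-F(t,x')|\le\beta|x-x'|$. This class includes the Ikeda and Mackey–Glass equations.

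The controller samples $x$ at the times $s_k=k\Delta+\theta$, with any fixed $0<\theta<\Delta$. The kick $u_k$ may use only samples taken up to $t_k-\tau$, where $\tau=\tau_\ell+\tau_{21}$. The disturbance $d$ and the measurement errors are bounded by $\epsilon$. The target $x^*$ is any solution without kicks or disturbance, and the controller knows $F$ and $x^*$. We say that the loop is *controlled* if there are constants $C,\Gamma$ and $\gamma>0$ such that, for every initial history,

$$|x(t)-x^*(t)|\le C(E_0+\epsilon)e^{-\gamma t}+\Gamma\epsilon , \tag{3}$$

where $E_0$ is the largest error in that history. The kicks then die out in the absence of noise.

Let $m$ be the integer nearest to $T_D/\Delta$, and define the mismatch $\delta=m\Delta-T_D$. A *hidden mode* at gain $\beta$ is a Lipschitz, $\Delta$-periodic function $\psi\ge0$, not identically zero, such that

$$\psi(0)=0,\qquad |\dot\psi(t)+\psi(t)|\le\beta\,\psi(t+\delta)\quad\text{almost everywhere}. \tag{4}$$

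Let $\beta_c(\Delta,\delta)$ be the infimum of the gains at which one exists, or $\infty$ if there is none. Equation (4) implies $\max\psi\le\beta(1-e^{-\Delta})\max\psi$. Hence $\beta_c>1$, and we assume $\beta>1$ throughout.

**Theorem 1.**

*(a) If $\beta<\beta_c$, every loop of gain $\beta$ can be controlled onto every target, for every latency $\tau$.*

*(b) If $\beta\ge\beta_c$, there is a loop $F=a(t)x$, with $a$ periodic and $|a|\le\beta$, in which an arbitrarily small constant disturbance makes $x$ unbounded, whatever kicks are applied.*

*(c) $\beta_c=\infty$ if and only if $T_D/\Delta$ is an integer. In that case noise-free convergence is faster than any exponential.*

*Proof.* Divide time into cells of length $\Delta$, let $\sigma$ denote position in a cell, and fix an *anchor* $\sigma_0\in[0,\Delta]$. Values at the ends of a cell are taken as limits from inside it. For a bounded $\Delta$-periodic function $W$, put

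$$(KW)(\sigma)=\Big|\int_{\sigma_0}^{\sigma}e^{s-\sigma}\,W(s+\delta)\,ds\Big|,\qquad 0\le\sigma<\Delta .$$

We call $W$ a *weight* if, for some $q<1$,

$$W(\sigma)\ge\max(1,e^{\sigma_0-\sigma}),\qquad \beta KW\le qW. \tag{5}$$

We show that a weight yields a controller, that a hidden mode rules one out, and that one of the two always exists.

*A weight yields a controller.* Let $z(t)$ be an error signal that may jump only between cells. Suppose that in cell $k$ it obeys $|\dot z+z|\le\beta|z(t-T_D)|+\epsilon_k$, and that $|z|\le\epsilon_k$ at the anchor. Integrating forward and backward from the anchor gives

$$z(\sigma)=e^{\sigma_0-\sigma}z(\sigma_0)+\int_{\sigma_0}^{\sigma}e^{s-\sigma}\,[\dot z(s)+z(s)]\,ds .$$

Going back by $T_D$ from position $s$ leads to position $s+\delta$ modulo $\Delta$, at most $m+1$ cells earlier. By Eq. (5), the supremum $N_k$ of $|z|/W$ over cell $k$ therefore satisfies

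$$N_k\le q\max_{k-m-1\le j\le k}N_j+2\epsilon_k. \tag{6}$$

If the maximum occurs at $j=k$, then $N_k\le2\epsilon_k/(1-q)$. So when $\epsilon_k\le\bar\epsilon$, the excess of $N_k$ over $2\bar\epsilon/(1-q)$ shrinks by a factor $q$ every $m+1$ cells. Applying this from cell $k/2$ onward, we find that if $\epsilon_k\le\bar\epsilon$ up to an exponentially decaying term, then

$$|z|\le G\bar\epsilon,\qquad G=\frac{2\sup W}{1-q}, \tag{7}$$

up to another such term, proportional to the first and to the initial error.

The same estimate shows that Eq. (2), integrated from the anchor, defines a contraction on a single cell. For a given history, exactly one value at the start of the cell therefore leads to a prescribed value at the anchor.

The controller keeps a noise-free replica $\hat x$ of Eq. (2), which starts from the history of $x^*$ and receives the same kicks as the loop. The cells of the replica are placed so that their anchors are the sampling times. From the first complete cell on, each new sample is used to revise $\hat x$ at the start of its cell, so that $\hat x$ equals the sample at the anchor. The kicks cancel in $x-\hat x$, and Eq. (7) applies to this difference with $\bar\epsilon=\epsilon$.

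To compute $u_k$, the controller continues the replica from the last sample that the latency allows, using the kicks already scheduled. It chooses $u_k$ so that this forecast meets $x^*$ at time $t_k+\sigma_0$. The forecast spans at most

$$R=\lceil(\tau+2\Delta)/T_D\rceil$$

round trips. If its error is at most $B$ during one trip, it is at most $\beta B+\epsilon$ during the next. Thus $B+\epsilon/(\beta-1)$ grows by at most a factor $\beta$ per trip. This bound also covers the start-up, before any sample has been used.

At time $t_k+\sigma_0$ the forecast error equals $x-x^*$. Applying Eq. (7) to $x-x^*$, with cells that start at the kicks, gives Eq. (3) with

$$\Gamma=G\,\beta^{R}\Big[G+\frac1{\beta-1}\Big]. \tag{8}$$

*A hidden mode rules out control.* Put $p(t)=\psi(-t)$. Equation (4) becomes $|\dot p-p|\le\beta p(t+T_D)$. There is therefore a $\Delta$-periodic $a$ with $|a|\le\beta$ such that

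$$\dot p(t)=p(t)-a(t+T_D)\,p(t+T_D). \tag{9}$$

For the loop $F=a(t)x$, consider the usual adjoint pairing [15],

$$I(t)=p(t)x(t)+\int_t^{t+T_D}p(s)a(s)x(s-T_D)\,ds. \tag{10}$$

Differentiation gives $\dot I=p\,d$ between kicks, and a kick changes $I$ by $p(t_k)u_k=0$. For $d=\epsilon>0$ the quantity $I$ grows without bound, so $x$ is unbounded.

*One of the two exists.* For $\delta=0$, any anchor and any $\mu\ge1$, the function

$$W(\sigma)=\exp\big[\mu|\sigma-\sigma_0|-(\sigma-\sigma_0)\big] \tag{11}$$

satisfies $KW\le W/\mu$. It is a weight with $q=\beta/\mu$ whenever $\mu>\beta$, so $\beta_c=\infty$. The controller does not depend on $\mu$, and $q$ can be made arbitrarily small. Convergence is thus faster than any exponential.

For $\delta\ne0$, define a map on continuous, nonnegative, $\Delta$-periodic functions by

$$(M\psi)(t)=\min\Big\{\int_0^te^{s-t}\psi(s+\delta)\,ds,\ \int_t^\Delta e^{s-t}\psi(s+\delta)\,ds\Big\},\qquad 0\le t\le\Delta. \tag{12}$$

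This map is continuous, compact, order preserving and positively homogeneous. By the nonlinear Krein–Rutman theorem [16], such a map has a nonnegative eigenfunction with a positive eigenvalue, provided $M\psi_0\ge c_0\psi_0$ for some nonzero $\psi_0\ge0$ and some $c_0>0$. The distance from $t$ to $\Delta\mathbb Z$ serves as $\psi_0$, because it is positive at $t=\delta$.

Let $M\psi=\rho\psi$. Differentiation gives $\rho|\dot\psi+\psi|=\psi(t+\delta)$, so $\psi$ is a hidden mode for all $\beta\ge1/\rho$.

On the circle of length $\Delta$, Eq. (12) shows that $\psi$ is positive exactly on an open arc $U$. This is the smallest arc that avoids $0$ and contains every nonzero point of $U-\delta$. If $U-\delta$ avoided $0$, we would have $U=U-\delta$, which is impossible. Hence $\psi(\delta)>0$, $U=(0,\Delta)$, and $\psi$ has nonzero one-sided slopes at $0$.

The first integral in Eq. (12) is the smaller one up to some $t^*\in(0,\Delta)$, and the second is smaller afterward. Set $\sigma_0=\Delta-t^*$ and $\Psi(\sigma)=\psi(\sigma-\sigma_0)$. Then $K\Psi=\rho\Psi$. By the positivity just shown, we also have $K1=|1-e^{\sigma_0-\sigma}|\le c_1\Psi$ for some $c_1$. For $W=L\Psi+e^\Delta$ it follows that

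$$\beta KW\le\beta(\rho L+c_1e^\Delta)\Psi .$$

If $\beta\rho<1$, this $W$ is a weight for large $L$. A weight and a hidden mode cannot coexist, so $\beta_c=1/\rho<\infty$, and all three statements follow. ∎

Theorem 1 is our main result. With $\Delta=T_D$, one sample and one kick per round trip control the loop for every gain, latency and attractor dimension, and no longer period works for every gain. The delay enters the threshold only through $\delta$, so periodic action aliases a long delay to a short one. A faster actuator alone would not raise the threshold. The function $\psi(t-\theta)$ solves a loop of gain $\beta$, and adding it to any solution of that loop leaves all samples unchanged.

A practical scheme must tolerate imperfect timing, as the one in Ref. [6] did over a range of about 0.5 ns. Here the tolerance remains finite however rarely the controller acts.

**Theorem 2.** *If*

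$$|\delta|<1\quad\text{and}\quad\beta\,|\delta|\,e^{1-\delta}<1, \tag{13}$$

*then $\beta<\beta_c$ for every $\Delta$. If instead $|\delta|\ge1$ or $\beta|\delta|e^{1-\delta}>1$, then $\beta\ge\beta_c$ for all sufficiently large $\Delta$.*

*Proof.* Use Eq. (11), with $\sigma_0=0$ if $\delta>0$ and $\sigma_0=\Delta$ if $\delta<0$. When $s+\delta$ crosses a cell boundary, the periodic extension of $W$ lies below the continued exponential. Thus $W(s+\delta)\le e^{\mu|\delta|-\delta}W(s)$, and Eq. (5) holds with $q=\beta e^{\mu|\delta|-\delta}/\mu$. The choice $\mu=1/|\delta|$ proves the first claim.

For the second, put $r=|\delta|$ and $\alpha=\operatorname{sgn}\delta$. We construct a $\Delta$-periodic $\phi\ge0$ with $\phi(0)=0$ and

$$|\dot\phi-\alpha\phi|\le\beta\,\phi(t-r). \tag{14}$$

Then $\psi(t)=\phi(-\alpha t)$ is a hidden mode. The hypothesis implies

$$c_2=\min_{\lambda\ge0}\big(\beta e^{\lambda r}-\alpha-\lambda\big)>0 .$$

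For $r\ge1$ this follows from $e^{\lambda r}\ge1+\lambda$. Otherwise it follows from $e^{\lambda r}\ge(\lambda+\alpha)\,r\,e^{1-\delta}$, which is an instance of $e^y\ge ey$.

Start from a plateau $\phi=1$ of length at least $r$, and then solve $\dot\phi=\alpha\phi-\beta\phi(t-r)$. A classical oscillation argument [17] shows that $\phi$ reaches zero. If it did not, the rate $\nu=-\dot\phi/\phi$ would obey

$$\nu(t)=\beta\exp\Big(\int_{t-r}^t\nu\Big)-\alpha .$$

This rate stays nonnegative, and its lower bound rises by $c_2$ after each time $r$, so $\nu\to\infty$. Then $\phi(t+s-r)/\phi(t)\to\infty$ uniformly for $0\le s\le r/2$. Integrating the equation over $[t,t+r/2]$ makes $\phi$ negative, a contradiction.

Call the first zero $t=0$, and choose $0<\eta<r/2$ with $e^{2\eta}\le\beta$. Continue $\phi$ in four pieces.

1. Let it rise linearly to a small value $\zeta$ at $t=\eta$, and hold it there until $r-\eta$. The left side of Eq. (14) is $O(\zeta)$, while the right side is bounded below independently of $\zeta$.
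2. Set $\dot\phi=\alpha\phi$ until $r+\eta$. The left side vanishes.
3. Hold $\phi$ constant for a time $r$. Here $\phi(t)\le e^{2\eta}\phi(t-r)$, which suffices.
4. Let $\phi$ grow at a rate $\omega>0$ with $(1+\omega)e^{\omega r}\le\beta$ until it reaches $1$, and hold it there. The left side is at most $(1+\omega)e^{\omega r}\phi(t-r)$.

The final plateau can have any length of at least $r$. The construction therefore closes periodically for all large $\Delta$. ∎

Equation (13) takes the place of Eq. (1), and it does not involve the latency. The window has a width of about $2/(e\beta)$ at high gain. For $\beta=2$ it extends from $\delta\approx-0.16$ to $\delta\approx0.23$ response times.

Acting late and rarely amplifies noise. The obvious choice $\sigma_0=0$ cancels the error at the moment of the kick. For $F=\beta x$, $\delta=0$ and constant $d$, it leaves an error of order $e^{(\beta-1)\Delta}d$. Aiming at a later instant nearly halves this exponent at high gain, and no controller can do better.

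**Theorem 3.** *Let $\delta=0$, $\kappa=(\beta^2-1)/(2\beta)$ and $G_0=2(1+\beta\Delta)e^{\kappa\Delta+1}$. If $x$ is measured continuously, every loop of gain $\beta$ can be controlled with*

$$\Gamma\le G_0\,\beta^{R+1}/(\beta-1).$$

*With one sample per period, the bound gains a second factor $G_0$. Conversely, there is a loop of gain $\beta$ for which every controller that kicks at the times $t_k$ has*

$$\Gamma\ge(e^{\kappa\Delta}-1)/(2\kappa).$$

*If $\tau\ge jT_D$ for an integer $j\ge1$, every controller for $F=\beta x$ has $\Gamma\ge\beta^{j-1}(1-e^{-T_D/j})^j$.*

*Proof.* Take $\sigma_0=(\beta-1)\Delta/(2\beta)$, so that

$$(\beta+1)\sigma_0=(\beta-1)(\Delta-\sigma_0)=\kappa\Delta .$$

With $\mu=\beta+1/\Delta$ in Eq. (11), we have $\sup W\le e^{\kappa\Delta+1}$ and $1/(1-q)=1+\beta\Delta$. Hence $G\le G_0$, and Eq. (8) gives the bound for a sampled sensor. A continuous sensor can start the forecast from the measured history, which replaces the $G$ inside the bracket by $1$.

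For the first lower bound, let $a=-\beta$ on $[0,\sigma_0)$ and $a=\beta$ on $[\sigma_0,\Delta)$, repeated periodically. The solution of $\dot p=(1-a)p$ with $p(0)=1$ is $\Delta$-periodic, so it satisfies Eq. (9). Its integral over one period is $(e^{\kappa\Delta}-1)/\kappa$. For $d=\epsilon$, the pairing (10) changes in each period by

$$u_k+\epsilon(e^{\kappa\Delta}-1)/\kappa .$$

If $x$ is bounded, these changes average to zero. Since $|u_k|\le|x(t_k)|+|x(t_k^-)|$, the bound follows.

For the second, the kicks in an interval of length $\tau$ cannot depend on the disturbance in that interval. The choices $d=\pm\epsilon$ therefore lead to final states that differ by $2\epsilon h(\tau)$, where $h$ is the step response of the uncontrolled loop. Choosing the worse sign in successive intervals gives $\Gamma\ge h(\tau)$. Now

$$h(t)=\sum_{i\ge0}\beta^iP_{i+1}(t-iT_D),$$

where $P_j$ is the distribution function of a sum of $j$ independent unit exponential variables. Keeping the term $i=j-1$ and using $P_j(T_D)\ge(1-e^{-T_D/j})^j$ completes the proof. ∎

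For a fixed update period, and a latency of a fixed number of round trips, the noise gain stays bounded as the delay grows. Each further round trip of latency costs a factor $\beta$, and in a long loop this rate cannot be improved. With a continuous sensor, the best worst-case value of $\ln\Gamma$ is $\kappa\Delta+O(\ln\Delta)$ for large $\Delta$. When the sensor is sampled as well, we have shown only that the coefficient of $\Delta$ lies between $\kappa$ and $2\kappa$.

Near the target, the replica need not be integrated in real time. Assume that $\beta<\beta_c$, that $T_D\ge\Delta$, and that $\partial F/\partial x$ is continuous at the target uniformly in $t$. Linearize $F$ in the replica and the forecast, and for each kick restart the replica from $x^*$ a fixed number $J$ of cells before the last sample. Then $u_k$ is a linear combination of a bounded number of past kicks and sample errors, with coefficients that can be computed in advance.

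To see that this filter works, set $\epsilon=0$ and let $S_k$ be the largest tracking error from one round trip before the restart up to $t_k$. The neglected nonlinearity acts as a disturbance of size $o(S_k)$. By Eq. (6), the restart leaves an error $O(q^{J/(m+1)}S_k)$. For large $J$ and small errors, the error at the anchor is therefore an arbitrarily small multiple of $S_k$. Equation (6) then remains a contraction, over a longer window, and the target is locally exponentially stable. The controller has become a finite digital filter clocked once per period.

If the latency is within the range allowed by Eq. (1), no model of $F$ is needed at all. A sensor placed as in Ref. [6] sees the output of the nonlinear element before it reaches the actuator. Passing this signal and the kicks through a copy of the filter gives $x(t_k^-)$ in time, up to a decaying transient. The rule $u_k=x^*(t_k)-x(t_k^-)$ then realizes the anchor $\sigma_0=0$, and controls the loop throughout the part $\delta\ge0$ of the window (13).

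Finally, real devices have filters of higher order and cannot deliver instantaneous kicks. Neither fact destroys the resonance. Consider

$$\dot x=Ax+b\big[F\big(t,cx(t-T_D)\big)+u(t)\big],\qquad x\in\mathbb R^n, \tag{15}$$

where $u$ and $cx$ are scalars and $(A,b,c)$ is controllable and observable. In each period the controller reads the $n$ gated integrals

$$\int_0^w(ce^{As})^{\mathsf T}\,cx(s_k+s)\,ds .$$

It applies one pulse $u(t_k+s)=v_k^{\mathsf T}e^{A(w-s)}b$ for $0\le s\le w$, with amplitudes $v_k\in\mathbb R^n$. At all other times it is idle.

**Theorem 4.** *Suppose that $T_D=m\Delta$, $0<w<\Delta$ and*

$$q=\beta\int_0^w|ce^{As}b|\,ds<1 .$$

*Then, for any latency, the $v_k$ can be chosen so that every solution of Eq. (15) converges exponentially to a given target.*

*Proof.* Let $H$ be convolution with $ce^{As}b$ on $L^2(0,w)$, so that $\beta\|H\|\le q$. Let $\Pi$ and $\Pi'$ be the orthogonal projections onto the spans of the components of $ce^{As}$ and of $e^{A(w-s)}b$. Write $z_k$ for an error signal in cell $k$, and $g_k$ for the resulting difference in $F$. Thus $|g_k|\le\beta|cz_{k-m}|$.

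Outside the gate or pulse, that is, for $w\le\sigma<\Delta$,

$$|z_k(\sigma)|\le C|z_k(w)|+C\int_w^\sigma|z_{k-m}(s)|\,ds. \tag{16}$$

In the supremum norm weighted by $e^{-2C\sigma}$, the integral term has norm at most $1/2$. Exponential decay of $z_k(w)$ therefore implies exponential decay on all of $[w,\Delta)$.

Revise the replica at each $s_k$ so that it reproduces the gated integrals, which is possible by observability. Within the gate its error obeys $cz_k=ce^{As}z_k(0)+Hg_k$ and $\Pi\,cz_k=0$. Hence $cz_k=(1-\Pi)Hg_k$, and

$$\|cz_k\|\le q\|cz_{k-m}\|,\qquad |z_k(0)|\le C\|g_k\| .$$

The replica error thus decays exponentially in the gate, and by Eq. (16) everywhere. By Gronwall's inequality, so does the error of any forecast over a fixed horizon.

Choose $v_k$ so that the forecast equals $x^*$ at $t_k+w$, which is possible by controllability. Now let $z=x-x^*$, with cells that start at the pulses. Then $z_k(w)$ decays exponentially, and by Eq. (16) so does $z_{k+1}(0)$. Since

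$$z_k(w)-e^{Aw}z_k(0)=\int_0^we^{A(w-s)}b\,(g_k+u)\,ds ,$$

the projection $\Pi'(g_k+u)$ decays exponentially as well. The pulse lies in the range of $\Pi'$, so

$$g_k+u=(1-\Pi')g_k+\Pi'(g_k+u).$$

Consequently $\|cz_k\|\le q\|cz_{k-m}\|$ up to an exponentially decaying term. It follows that $g_k$, $u$ and $z_k$ all decay exponentially. ∎

For a band-pass filter made of a first-order low-pass and a first-order high-pass stage, $|ce^{As}b|\le1$ in units of the low-pass time, and any $w<\min(\Delta,1/\beta)$ suffices. Only the gate and the pulse shaper must then match the speed of the chaos. Unlike autosynchronization, the method needs to know its target, and beyond one round trip of latency it uses a model. In exchange, the electronics that decide what to do may run once per round trip and take as many round trips as the noise level permits.

---

[1] K. Ikeda, K. Kondo, and O. Akimoto, Phys. Rev. Lett. **49**, 1467 (1982); J. D. Farmer, Physica D **4**, 366 (1982).

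[2] E. Ott, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[3] K. Pyragas, Phys. Lett. A **170**, 421 (1992).

[4] S. Hayes, C. Grebogi, and E. Ott, Phys. Rev. Lett. **70**, 3031 (1993).

[5] W. Just, D. Reckwerth, E. Reibold, and H. Benner, Phys. Rev. E **59**, 2826 (1999); P. Hövel and J. E. S. Socolar, Phys. Rev. E **68**, 036206 (2003).

[6] J. N. Blakely, L. Illing, and D. J. Gauthier, Phys. Rev. Lett. **92**, 193901 (2004).

[7] I. Karafyllis and M. Krstic, IEEE Trans. Autom. Control **57**, 1141 (2012); arXiv:1108.4499.

[8] X. Yu and W. Lin, arXiv:2603.12439 (2026).

[9] T. Ahmed-Ali, I. Karafyllis, and F. Giri, arXiv:1907.06691 (2019).

[10] L. Berezansky and E. Braverman, arXiv:funct-an/9502005 (1995); S. Peng and L. Yang, Abstr. Appl. Anal. **2010**, 987372 (2010); K. Zhang and E. Braverman, arXiv:2206.03631 (2022).

[11] J. Sieber, Proc. R. Soc. A **472**, 20150593 (2016).

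[12] J. Yan and A. Zhao, J. Math. Anal. Appl. **227**, 187 (1998); G. L. Zhang, M. H. Song, and M. Z. Liu, J. Appl. Math. **2012**, 723893 (2012).

[13] S. Arimoto, S. Kawamura, and F. Miyazaki, J. Robot. Syst. **1**, 123 (1984).

[14] G. Giacomelli and A. Politi, Phys. Rev. Lett. **76**, 2686 (1996).

[15] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, New York, 1993).

[16] M. G. Krein and M. A. Rutman, Uspekhi Mat. Nauk **3**(1), 3 (1948), Theorem 9.1.

[17] I. Győri and G. Ladas, *Oscillation Theory of Delay Differential Equations* (Clarendon, Oxford, 1991).
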